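\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{AssDef}[thm]{Assumption/Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{nots}[thm]{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nm}{\nabla^{\mu}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
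\newcommand{\cY}{\mathcal{Y}}

\title[Hydraulic falls over large amplitude topography]{Rigorous construction of hydraulic falls over large amplitude topography variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hydraulic fall, transcritical flow, steady water waves, multi-scale expansion, weir formula}
\subjclass[2020]{Primary: 76B15; 35Q35; 35R35; 35C20}

\begin{document}

\begin{abstract}
We construct steady solutions of the two-dimensional free surface Euler equations that pass over an obstacle from a uniform subcritical flow to a uniform supercritical flow, with no waves on either side. The obstacle is smooth, is long compared to the depth, and has a unique highest point, which is nondegenerate. Its height need not be small, and the flow may have vorticity. The solution is unique, together with its Bernoulli constant, in a neighborhood of the hydraulic profile whose size is independent of the shallow water parameter $\mu$, and it has an asymptotic expansion to all orders in $\mu$. This justifies the principle of hydraulic control, the classical weir formula and Matthew's curvature correction. The main step is an estimate for the linearized Euler equations that holds across the critical section, uniformly in $\mu$.
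\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations}

Consider a steady stream of flux $Q$ under gravity $g$, flowing over an obstacle of characteristic length $L$. The critical depth and the shallow water parameter are
\begin{equation*}
d_c := \Big(\frac{Q^2}{g}\Big)^{1/3},\qquad \mu:=\frac{d_c^2}{L^2}.
\end{equation*}
We measure heights in units of $d_c$ and horizontal distances in units of $L$. We are interested in the regime $\mu\ll1$, for a bottom $z=b(X)$ with variations of order one.

For an irrotational stream, hydraulic theory determines the depth $h(X)$ from
\begin{equation}\label{hydraulic}
h+\frac1{2h^2}+b=B,
\end{equation}
where $B$ is the Bernoulli constant. This equation has a subcritical branch $h>1$ and a supercritical branch $h<1$. A continuous solution can pass from the first to the second only at the crest, and only if $B=\frac32+\max b$. Such a flow is called a hydraulic fall, and the selection of $B$ is called hydraulic control. In physical variables it gives the weir formula $Q=(2/3)^{3/2}g^{1/2}E^{3/2}$, where $E$ is the head above the crest. We refer to \cite{Baines,HK} for this theory, and to \cite{GG} for shear flows. The question we address is whether the Euler equations have such solutions.

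There is much formal and numerical evidence that they do. In \cite{Matthew}, the author formally computed the effect of the curvature of the crest on the weir formula. Falls were studied for the Green--Naghdi equations in \cite{NV}, and transcritical flow over small obstacles was modeled by the forced KdV equation in \cite{GS}. For the Euler equations, falls were computed in \cite{Forbes,DV89}, where the Froude number has to be found as part of the solution. Transcritical flows with a train of waves on the subcritical side were computed in \cite{DV02}, and stability was studied numerically in \cite{KB}.

The closest rigorous work that we know is \cite{Mielke}. There, the author described the steady flows near a critical uniform stream under a small localized perturbation, by reduction to an ordinary differential equation. Both the obstacle and the departure from uniform flow are small in that theory. The shallow water theory for the evolution problem \cite{AL,Lannes}, including the large time results \cite{MG,FM}, holds on finite time intervals and does not produce steady flows. To our knowledge, no existence theorem for hydraulic falls was available when the height of the obstacle is comparable to the depth.

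There are two difficulties. First, the linearization of \eqref{hydraulic} degenerates at the crest. Second, the subcritical stream carries stationary waves, whose wavenumber $k/h$ satisfies $k\coth k=h^3$. Away from the crest these waves are as short as the depth. They are invisible in an expansion in powers of $\mu$, and yet one has to show that they can be removed exactly.

Our approach resembles in outline the method of Emerald and Paulsen \cite{EP} for the Dirichlet--Neumann operator over large topography. They keep the bathymetry in the leading term of a multi-scale expansion, add explicit correctors, and control the remainder by an estimate for the untruncated elliptic problem, so that neither the amplitude of the bottom nor the dispersion relation has to be expanded. We use the standard shallow water expansion, with correctors obtained by vertical integration as in \cite{Friedrichs,Lannes}. In \cite{EP} the surface is given, and the problem for the remainder is coercive. Here the surface and $B$ are unknown, and coercivity fails on the whole subcritical side.

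The new ingredient is the estimate that replaces coercivity, Proposition \ref{prop apriori}. Near the crest it comes from a linearized balance of the flow force of \cite{BL}, in which the acceleration of the fluid and the variation of $B$ contribute with the same sign. The use of a positive acceleration in a multiplier estimate is borrowed from the theory of smooth transonic flows \cite{Kuzmin}. Upstream, we use a positive commutator in the spirit of \cite{Mourre}.

\begin{nots}\leavevmode
\begin{itemize}
\item We let $S=\R\times(0,1)$, with variables $(X,p)$, and $\nm=(\sqrt\mu\,\partial_X,\partial_p)$. The canonical basis of $\R^2$ is $\be_1,\be_2$.
\item We write $f|_1=f(\cdot,1)$, and also regard it as a function on $S$.
\item The norm of $L^2(S)$ is $\|\cdot\|$. With $\rho(X)=\cosh X$, we set
\[
\|f\|_k=\|\rho f\|_{H^k(S)},\qquad |f|_*=\|\rho f\|+\|\rho\,\partial_Xf\|.
\]
\item $\cX^k$ is the space of real functions $u$ with $\|u\|_k<\infty$ and $u(\cdot,0)=0$. The space of real vector fields $\bF=(F_1,F_2)$ with $\|\bF\|_k<\infty$ is $\cY^k$.
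\item A test function is a function $\varphi\in H^1(S)$ with bounded support and $\varphi(\cdot,0)=0$. We write $\bF\equiv\tilde\bF$ if $\iint_S(\bF-\tilde\bF)\cdot\nm\varphi=0$ for every test function. For $\bF\in H^1_{\rm loc}(\overline S)$, the relation $\bF\equiv0$ means that $\nm\cdot\bF=0$ and $F_2|_1=0$.
\item The constant $C$, and the constants implicit in $\lesssim$ and $O(\cdot)$, are independent of $\mu$.
\end{itemize}
\end{nots}

\subsection{The transcritical problem and main results}

Fix $\Gamma\in C^\infty([0,1])$ with $\Gamma(1)=0$. Its derivative prescribes the vorticity on each streamline, and $\Gamma=0$ is the irrotational case. In terms of the stream function $\Psi$ and the surface $\eta$, the steady Euler equations are
\begin{equation}\label{Euler}
\begin{cases}
\mu\Psi_{XX}+\Psi_{zz}=\Gamma'(\Psi) &\text{for } b(X)<z<\eta(X),\\
\Psi=0 &\text{on } z=b(X),\\
\Psi=1,\quad \frac12(\mu\Psi_X^2+\Psi_z^2)+\eta=B &\text{on } z=\eta(X).
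\end{cases}
\end{equation}
The velocity is $(\Psi_z,-\sqrt\mu\,\Psi_X)$ and the pressure is $B+\Gamma(\Psi)-z-\frac12(\mu\Psi_X^2+\Psi_z^2)$. We look for flows with $\Psi_z>0$. Such a flow is described by the height $z=H(X,p)$ of the streamline $\Psi=p$, as in \cite{DJ,CS}, and we speak of the solution $(H,B)$.

\begin{Def}[Uniform flows]\label{def uniform}
For $\lambda>\lambda_*:=-2\min\Gamma$, let
\[
U(\lambda,p)=\sqrt{\lambda+2\Gamma(p)},\qquad \cB(\lambda)=\frac\lambda2+\int_0^1\frac{\dd p}{U},\qquad G(\lambda)=2\cB'(\lambda)=1-\int_0^1\frac{\dd p}{U^3}.
\]
The uniform flow with parameter $\lambda$ over a flat bottom at level $b$ is given by $H=b+\int_0^pU^{-1}$ and $B=b+\cB(\lambda)$. It is \emph{subcritical} if $G(\lambda)<0$ and \emph{supercritical} if $G(\lambda)>0$.
\end{Def}

We have $G'>0$, and $G$ increases from $-\infty$ to $1$ because $\Gamma$ is Lipschitz. We call $\lambda_c$ its zero, and set $B_c=\cB(\lambda_c)$ and $B_*=\lim_{\lambda\downarrow\lambda_*}\cB(\lambda)\in(B_c,\infty]$. If $\Gamma=0$, then $U=1/h$, $G=1-h^3$, $B_c=3/2$ and $B_*=\infty$.

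\begin{AssDef}\label{ass}
The bottom $b\in C^\infty(\R)$ is equal to constants $b_\pm$ for $\pm X\ge R$, where $R>0$, and it satisfies
\begin{gather}
b(X)<b(0)\ \text{ for all } X\ne0,\qquad b''(0)<0,\label{crest}\\
b(0)-\min_{X\le0}b<B_*-B_c.\label{no stag}
\end{gather}
A \emph{hydraulic fall} is a solution $(H,B)$ of \eqref{Euler} that converges in $C^1([0,1])$ to a subcritical uniform flow over $b_-$ as $X\to-\infty$, and to a supercritical uniform flow over $b_+$ as $X\to+\infty$.
\end{AssDef}

Condition \eqref{no stag} says that hydraulic theory predicts no stagnation point upstream. It is void for irrotational flows.

Set $B_0=B_c+b(0)$. The \emph{hydraulic profile} is defined by
\begin{equation}\label{H0}
\cB(\lambda(X))+b(X)=B_0,\quad \operatorname{sgn}(\lambda(X)-\lambda_c)=\operatorname{sgn}X,\quad H_0=b+\int_0^pU(\lambda(X),p')^{-1}\dd p'.
\end{equation}
For $B$ near $B_0$, let $H_-(B)$ and $H_+(B)$ be the subcritical flow over $b_-$ and the supercritical flow over $b_+$ with Bernoulli constant $B$. Fix smooth functions $\chi_\pm(X)\in[0,1]$, equal to $0$ for $\pm X\le R$ and to $1$ for $\pm X\ge R+1$. We put
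\[
\chi_0=1-\chi_+-\chi_-,\qquad \cH(B)=\chi_0H_0+\chi_+H_+(B)+\chi_-H_-(B).
\]
In particular $\cH(B_0)=H_0$.

\begin{thm}\label{main}
Under Assumption \ref{ass}, there are $\mu_0,r_0>0$ with the following property. For every $\mu\in(0,\mu_0]$ there is exactly one pair $(u,B)\in\cX^4\times\R$ such that
\[
\|u\|_4+|B-B_0|\le r_0
\]
and such that $(H,B)$, with $H=\cH(B)+u$, solves \eqref{Euler}. This solution is a smooth hydraulic fall, and $H-H_\pm(B)=O(e^{-|X|})$ as $X\to\pm\infty$.

Moreover, there are smooth functions $H_j$ and numbers $B_j$, independent of $\mu$, such that for all $k,N\in\mathbb N$, as $\mu\to0$,
\begin{equation}\label{expansion}
\Big\|H-\sum_{j=0}^N\mu^jH_j\Big\|_{W^{k,\infty}(S)}+\Big|B-\sum_{j=0}^N\mu^jB_j\Big|=O(\mu^{N+1}).
\end{equation}
\end{thm}

\begin{remark}\leavevmode
\begin{itemize}
\item For irrotational flows the obstacle may have any height. It need not be symmetric, and it may have any number of lower crests.
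\item The two limiting flows stay away from criticality as $\mu\to0$, and the surface drops by an amount of order one.
\item The radius $r_0$ does not depend on $\mu$. In this fixed neighborhood, only one value of $B$ gives a flow without waves.
\item The threshold $\mu_0$ depends on $b$ and $\Gamma$. We do not treat short obstacles, flat crests or stability, and we do not claim that the series converge.
\end{itemize}
\end{remark}

The next result is the principle of hydraulic control. It applies to every fall that varies on the scale of the obstacle, without assuming that it is close to $H_0$.

\begin{cor}\label{cor control}
Let $\mu_n\to0$, and let $(H^n,B^n)$ be hydraulic falls for $\mu=\mu_n$, with limits $H^n_\pm$. Suppose that $B^n$, $\partial_pH^n$ and $1/\partial_pH^n$ are uniformly bounded, and that $\rho^2(H^n-\chi_+H_+^n-\chi_-H_-^n)$ is bounded in $H^5(S)$. Then for $n$ large, $(H^n,B^n)$ is the solution of Theorem \ref{main}.
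\end{cor}

We also recover the correction to the weir formula found formally in \cite{Matthew}.

\begin{cor}\label{cor weir}
Let $\Gamma=0$ and $\kappa=-b''(0)$. The solution of Theorem \ref{main} satisfies
\[
B=b(0)+\frac32+\mu\Big(-\frac{11}{27}\kappa+\frac{b'''(0)}{9\sqrt{3\kappa}}\Big)+O(\mu^2).
\]
Let $E=d_c(B-b(0))$ be the head above the crest, and $K=d_c\kappa/L^2$ the curvature of the crest. If $b'''(0)=0$, then
\[
Q=\Big(\frac23\Big)^{3/2}g^{1/2}E^{3/2}\Big(1+\frac{22}{81}KE+O(\mu^2)\Big).
\]
\end{cor}

\subsection{Outline}
In Section \ref{sec exp} we write the equations on a fixed strip and construct approximate solutions of arbitrary precision. In Section \ref{sec lin} we prove the uniform estimate and invert the linearized problem. Section \ref{sec proof} contains the proofs of Theorem \ref{main} and of its corollaries. The appendix collects the facts that we use about elliptic problems on a strip.

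\section{Asymptotic expansions of the height function}\label{sec exp}

\subsection{The transformed Euler equations}

From $H(X,\Psi(X,z))=z$ we get $\Psi_z=1/H_p$ and $\Psi_X=-H_X/H_p$, and then
\[
\mu\Psi_{XX}+\Psi_{zz}=\partial_p\Big(\frac{1+\mu H_X^2}{2H_p^2}\Big)-\mu\,\partial_X\Big(\frac{H_X}{H_p}\Big).
\]
Let $\Lambda(y_1,y_2)=(1+y_1^2)/(2y_2)$, whose Hessian is positive definite for $y_2>0$. For $H_p>0$, system \eqref{Euler} is therefore equivalent to $H(\cdot,0)=b$ and
\begin{equation}\label{height}
\bF[H,B]:=(\nabla\Lambda)(\nm H)+(B-H|_1+\Gamma)\,\be_2\equiv0.
\end{equation}
The condition $F_2|_1=0$ contained in \eqref{height} is Bernoulli's equation.

\begin{obs}
An integration by parts in $X$, followed by one in $p$, shows that $\bF[H,B]\equiv\cT[H,B]\,\be_2$, where
\begin{equation}\label{T}
\cT[H,B]=B-H|_1+\Gamma-\frac{1+\mu H_X^2}{2H_p^2}-\mu\int_p^1\partial_X\Big(\frac{H_X}{H_p}\Big)\dd p'.
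\end{equation}
Thus \eqref{height} is also equivalent to $\cT[H,B]=0$. For $\mu=0$, this says that $H(X,\cdot)$ is a uniform flow with Bernoulli constant $B$ for each $X$.
\end{obs}

\begin{lemma}\label{lem profile}
The function $\lambda(X)$ of \eqref{H0} is well defined and smooth, it is constant for $\pm X\ge R$, and $\lambda'(0)>0$.
\end{lemma}

\begin{proof}
Since $\cB''>0$, the map $\lambda\mapsto\operatorname{sgn}(\lambda-\lambda_c)\sqrt{\cB(\lambda)-B_c}$ is a smooth increasing diffeomorphism from $(\lambda_*,\infty)$ onto $(-\sqrt{B_*-B_c},\infty)$. By \eqref{crest}, the function $\operatorname{sgn}(X)\sqrt{b(0)-b(X)}$ is smooth and has a positive derivative at $0$. By \eqref{no stag}, its values lie in the range of the first map. We obtain $\lambda(X)$ by composition.
\end{proof}

From now on, $U$ and $G$ stand for $U(\lambda(X),p)$ and $G(\lambda(X))$. The function $U$ is bounded above and below by positive constants. The function $G$ has the sign of $X$, has a simple zero at $X=0$, and is bounded away from zero outside any neighborhood of that point. We define
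\begin{equation}\label{A0}
\bA_0=(\nabla^2\Lambda)(0,U^{-1})=\begin{pmatrix}U&0\\0&U^3\end{pmatrix},\qquad V_0=-\frac1G\int_0^p\frac{\dd p'}{U^3}\quad(X\neq0).
\end{equation}
Then $V_0$ is the unique function vanishing at $p=0$ that satisfies the first of the two identities
\begin{equation}\label{V0}
U^3\partial_pV_0-V_0|_1+1=0,\qquad V_0|_1=\frac{G-1}{G}.
\end{equation}
Differentiating $\cT[H_\pm(B),B]=0$ in $B$, we find that $\partial_BH_\pm(B_0)=V_0$ for $\pm X\ge R$.

For $(u,B)$ near $(0,B_0)$ in $\cX^4\times\R$, we set $\cF(u,B)=\bF[\cH(B)+u,B]$. The problem to be solved is $\cF(u,B)\equiv0$.

\begin{lemma}\label{lem F}
There is $r_1>0$ such that the following holds on the ball $\|u\|_4+|B-B_0|\le r_1$, uniformly in $\mu\in(0,1]$. For $k\ge3$, the map $\cF$ is $C^2$ from $\cX^{k+1}\times\R$ to $\cY^k$, and its first two derivatives are bounded on bounded sets. Its differential is
\begin{equation}\label{dF}
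\mathrm{d}\cF(u,B)(\dot u,c)=\bA\nm\dot u-\dot u|_1\,\be_2+c\,\bJ,
\end{equation}
where $\bA=(\nabla^2\Lambda)(\nm(\cH(B)+u))$ and $\bJ=\partial_B\cF(u,B)$ satisfy
\begin{equation}\label{close}
\|\bA-\bA_0\|_{L^\infty}+\|\partial_X(\bA-\bA_0)\|_{L^\infty}+|\bJ-\chi_0\be_2|_*\lesssim\sqrt\mu+\|u\|_4+|B-B_0|.
\end{equation}
\end{lemma}

\begin{proof}
We have $H^4(S)\subset W^{2,\infty}(S)$, so for small $r_1$ the function $\partial_p(\cH(B)+u)$ stays between two positive constants. The field $\cF(0,B)$ is smooth in $(X,p,B,\sqrt\mu)$. It vanishes for $|X|\ge R+1$, where $\cH(B)$ is a uniform flow. Moreover,
\[
\cF(u,B)-\cF(0,B)=\int_0^1(\nabla^2\Lambda)\big(\nm\cH(B)+t\nm u\big)\dd t\;\nm u-u|_1\be_2.
\]
The regularity of $\cF$, formula \eqref{dF} and the bounds on $\bA$ follow from the product and composition estimates in $H^k(S)$, with the weight placed on the factor $\nm u$.

The same formula gives $|\bJ-\partial_B\cF(0,B)|_*\lesssim\|u\|_4$. Finally, $\partial_B\cF(0,B)$ is supported in $|X|\le R+1$ and depends smoothly on $(B,\sqrt\mu)$. By \eqref{V0}, its value at $(B_0,0)$ is
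\[
\big((\chi_++\chi_-)(U^3\partial_pV_0-V_0|_1)+1\big)\be_2=\chi_0\be_2.\qedhere
\]
\end{proof}

\subsection{Multi-scale expansions}

The whole bathymetry is contained in $H_0$. At each order, we use the Bernoulli constant to remove the singularity at the crest.

\begin{prop}\label{prop app}
There are numbers $B_j$ and functions $H_j\in C^\infty(\overline S)$, for $j\ge1$, which vanish at $p=0$, are independent of $X$ for $\pm X\ge R$, and have the following property. For $N\ge1$, let
\[
B^a=\sum_{j=0}^N\mu^jB_j,\qquad u^a=\chi_0\sum_{j=1}^N\mu^jH_j,\qquad H^a=\cH(B^a)+u^a.
\]
Then for every $k$, as $\mu\to0$,
\begin{equation}\label{residual}
\|\cT[H^a,B^a]\|_k+\Big\|H^a-\sum_{j=0}^N\mu^jH_j\Big\|_{W^{k,\infty}(S)}=O(\mu^{N+1}).
\end{equation}
\end{prop}

\begin{proof}
Insert the formal series in \eqref{T}. The term of order zero vanishes by \eqref{H0}. The term of order $\mu^j$ vanishes if
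\begin{equation}\label{recursion}
U^3\partial_pH_j-H_j|_1+B_j=f_j,\qquad H_j(\cdot,0)=0,
\end{equation}
where $f_j$ is a smooth function determined by $H_0,\dots,H_{j-1}$. By induction, $f_j$ is independent of $X$ for $\pm X\ge R$. Dividing by $U^3$ and integrating in $p$, we get
\[
G\,H_j|_1=\int_0^1\frac{f_j}{U^3}\dd p-(1-G)B_j.
\]
We choose
\begin{equation}\label{Bj}
B_j=\int_0^1\frac{f_j}{U^3}(0,p)\dd p,
\end{equation}
so that the right-hand side vanishes at $X=0$. This is the only zero of $G$, and it is simple. Hence $H_j|_1$ is smooth, and \eqref{recursion} then determines a smooth function $H_j$.

Put $H^{[N]}=\sum_{j\le N}\mu^jH_j$. By Taylor's formula, $\cT[H^{[N]},B^a]=O(\mu^{N+1})$ in every $W^{k,\infty}(S)$. For $\pm X\ge R$, the Taylor coefficients up to order $N$ of $\mu\mapsto H_\pm(B^a)$ also solve \eqref{recursion}. The solution is unique there, because $G\ne0$. It follows that
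\[
H^a-H^{[N]}=\sum_\pm\chi_\pm\big(H_\pm(B^a)-H^{[N]}\big)=O(\mu^{N+1})
\]
in every $W^{k,\infty}(S)$. Since $\cT[H^a,B^a]$ vanishes for $|X|\ge R+1$, we obtain \eqref{residual}.
\end{proof}

\section{Uniform estimates for the linearized problem}\label{sec lin}

\subsection{The estimate across the critical section}

For a symmetric matrix field $\bA$ on $S$, define the function of $X$
\[
q(u,\varphi)=\int_0^1\bA\nm u\cdot\nm\varphi\dd p-u|_1\varphi|_1.
\]
We write $q_0$ for the same expression with $\bA_0$ in place of $\bA$. If $f(0)=0$, then
\begin{equation}\label{Poincare}
|f|_{L^2(0,1)}+|f(1)|\le2|f'|_{L^2(0,1)},\qquad f(1)^2\le2|f|_{L^2(0,1)}|f'|_{L^2(0,1)}.
\end{equation}
We use the first inequality without further mention.

\begin{obs}\label{obs identity}
Suppose that $\bA$ and $\partial_X\bA$ are bounded. Let $u\in\cX^2$, and let $w(X)$ be a $C^1$ function with $|w|+|w'|\lesssim\rho^2$. We have $\nm(wu_X)=w\,\partial_X\nm u+w'\sqrt\mu\,u_X\be_1$. Since $\bA$ is symmetric, an integration by parts in $X$ gives
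\begin{equation}\label{identity}
\begin{aligned}
\int_\R q(u,wu_X)={}&-\frac12\iint_Sw\,(\partial_X\bA)\nm u\cdot\nm u-\frac12\int_\R w'q(u,u)\\
&+\iint_Sw'\,(\bA\nm u)_1\sqrt\mu\,u_X.
\end{aligned}
\end{equation}
In the same way,
\begin{equation}\label{source}
\Big|\iint_S\bF\cdot\nm(wu_X)\Big|=\Big|\iint_S\big(w'F_1\sqrt\mu\,u_X-\partial_X(w\bF)\cdot\nm u\big)\Big|\lesssim|\bF|_*\|\rho\nm u\|.
\end{equation}
No negative power of $\mu$ appears in either formula.
\end{obs}

\begin{prop}\label{prop apriori}
There are $\tau_0,C>0$, depending only on $b$ and $\Gamma$, with the following property. Let $\bA$ be symmetric, and assume that
\[
\tau:=\sqrt\mu+\|\bA-\bA_0\|_{L^\infty}+\|\partial_X(\bA-\bA_0)\|_{L^\infty}\le\tau_0.
\]
If $u\in\cX^2$, $c\in\R$ and $\bF\in\cY^1$ satisfy
\begin{equation}\label{model}
\bA\nm u-u|_1\be_2+c\,\chi_0\be_2\equiv\bF,
\end{equation}
then $|c|+\|\rho\nm u\|\le C|\bF|_*$.
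\end{prop}

\begin{proof}
Equation \eqref{model} means that
\begin{equation}\label{weak}
\int_\R q(u,\varphi)+c\int_\R\chi_0\,\varphi|_1=\iint_S\bF\cdot\nm\varphi
\end{equation}
for all test functions. By truncation, this extends to every $\varphi$ with $\rho^{-1}\varphi\in H^1(S)$ and $\varphi(\cdot,0)=0$. We set
\[
\cN=|c|+\|\rho\nm u\|,\qquad \cE=|\bF|_*\,\cN+\tau\cN^2.
\]
It is enough to prove $\cN^2\lesssim\cE$, and then to take $\tau_0$ small. By Lemma \ref{lem profile}, we can fix $r\in(0,R/2)$ such that $\lambda'>0$ on $[-2r,2r]$. The proof has four steps.

\medskip\noindent
\underline{Step 1.} \textit{Removal of the constant away from the crest.}
Let $\chi_1(X)$ be smooth, equal to $0$ for $|X|\le r/4$ and to $1$ for $|X|\ge r/2$. We define
\[
V=\chi_0\chi_1V_0,\qquad v=u-cV,\qquad \tilde\bF=\bF-c\big((\bA-\bA_0)\nm V+\sqrt\mu\,UV_X\be_1\big).
\]
The function $V$ is smooth and has bounded support. Hence $\|\rho\nm v\|\lesssim\cN$ and $|\tilde\bF|_*\lesssim|\bF|_*+\tau|c|$. By \eqref{V0} and \eqref{weak},
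\begin{equation}\label{outer eq}
\int_\R q(v,\varphi)=\iint_S\tilde\bF\cdot\nm\varphi\qquad\text{if $\varphi$ is supported in } |X|\ge r/2.
\end{equation}

Let $\theta$ be a smooth nondecreasing function, equal to $0$ for $X\le r/2$ and to $1$ for $X\ge r$. For a number $M\ge1$ to be chosen, we introduce the weights
\[
\sigma_+(X)=\theta(X)e^X,\qquad \sigma_-(X)=\theta(-X)\,e^{-X-M\max(X,-R)}.
\]
Until $M$ is fixed, the constants in $O(\cE)$ may depend on $M$, while $C$ and $C_1$ do not. Take $\varphi=\sigma_\pm^2v$ in \eqref{outer eq}. The terms in which the derivative falls on the weight carry a factor $\sqrt\mu$, and so they are $O(\tau\cN^2)$. The same is true of the terms containing $\bA-\bA_0$. Therefore
\begin{equation}\label{energy}
\int_\R\sigma_\pm^2\,q(v,v)=O(\cE),\qquad \int_\R\sigma_\pm^2\,q_0(v,v)=O(\cE).
\end{equation}

\medskip\noindent
\underline{Step 2.} \textit{The supercritical side.}
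By the Cauchy--Schwarz inequality, $(v|_1)^2\le(1-G)\int_0^1U^3v_p^2\dd p$. Hence
\[
q_0(v,v)\ge\int_0^1\big(\mu Uv_X^2+GU^3v_p^2\big)\dd p.
\]
Since $G$ has a positive lower bound for $X\ge r/2$, we deduce from \eqref{energy} that
\begin{equation}\label{right}
\|\sigma_+\nm v\|^2=O(\cE).
\end{equation}

\medskip\noindent
\underline{Step 3.} \textit{The subcritical side.}
Write $\sigma=\sigma_-$. We first show that the horizontal derivative controls the full gradient. For $X\le r/2$ in the support of $\sigma$, that is, for $X\le-r/2$, define $\psi$ by $\psi(\cdot,0)=0$ and
\[
U^3\psi_p=\psi|_1+\int_p^1v\dd p',\qquad \psi|_1=\frac1G\int_0^1\frac1{U^3}\int_p^1v\dd p'\dd p.
\]
The second formula is what one gets by integrating the first, so the definition is consistent. An integration by parts gives
\[
\int_0^1U^3v_p\psi_p\dd p-v|_1\psi|_1=\int_0^1v^2\dd p.
\]
Since $|G|$ is bounded below in this region, we have for each $X$, in the norm of $L^2(0,1)$,
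\[
|\psi_p|\le C|v|,\qquad |\psi_X|\le C(|v_X|+|v|).
\]
Taking $\varphi=\sigma^2\psi$ in \eqref{outer eq}, we obtain
\[
\|\sigma v\|^2=-\iint_S\sigma^2\mu\,Uv_X\psi_X+O(\cE)\le C\mu\|\sigma v_X\|^2+O(\cE).
\]
On the other hand, \eqref{energy} and \eqref{Poincare} give
\[
\|\sigma\nm v\|^2\le C\int_\R\sigma^2(v|_1)^2+O(\cE)\le 2C\|\sigma v\|\,\|\sigma v_p\|+O(\cE).
\]
By Young's inequality, these two bounds imply
\begin{equation}\label{low}
\|\sigma\nm v\|^2\le C_1\,\mu\|\sigma v_X\|^2+O(\cE).
\end{equation}

Next, we estimate the horizontal derivative. Let $w(X)=\int_X^\infty\sigma^2$, which is supported in $X\le-r/2$. As $\theta(-X)$ is nonincreasing, we have $w\le\sigma^2/2$ on $\R$ and $w\le\sigma^2/(2M)$ on $[-R,\infty)$. Since $\partial_X\bA_0=0$ for $X\le-R$, it follows that
\[
w\,|\partial_X\bA_0|\le\frac CM\,\sigma^2\quad\text{on } S.
\]
Take $\varphi=wv_X$ in \eqref{outer eq}, and use \eqref{identity} and \eqref{source} with $w'=-\sigma^2$. The second term on the right of \eqref{identity} is $O(\cE)$ by \eqref{energy}. Replacing $\bA$ by $\bA_0$ in the other two terms costs $O(\tau\cN^2)$. We are left with
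\[
\iint_S\sigma^2\mu\,Uv_X^2=-\frac12\iint_Sw\,(\partial_X\bA_0)\nm v\cdot\nm v+O(\cE)\le\frac CM\|\sigma\nm v\|^2+O(\cE).
\]
We now fix $M$, depending only on $b$ and $\Gamma$, so large that this inequality and \eqref{low} give $\|\sigma\nm v\|^2=O(\cE)$. Together with \eqref{right}, this proves
\begin{equation}\label{outer}
\iint_{|X|\ge r}\rho^2|\nm v|^2\lesssim\cE.
\end{equation}

\medskip\noindent
\underline{Step 4.} \textit{The crest and the Bernoulli constant.}
Now let $w\in C_c^\infty((-2r,2r))$ satisfy $0\le w\le1$, $w=1$ on $[-r,r]$, and $Xw'(X)\le0$. Take $\varphi=wu_X$ in \eqref{weak}. We have $\chi_0=1$ on the support of $w$, so the term in $c$ is $-c\int w'u|_1$. By \eqref{identity} and \eqref{source},
\begin{equation}\label{force}
\frac12\iint_Sw\,(\partial_X\bA)\nm u\cdot\nm u+\int_\R w'\,\Sigma=O(\cE),
\end{equation}
where
\[
\Sigma(X)=\frac12q(u,u)+c\,u|_1-\int_0^1(\bA\nm u)_1\sqrt\mu\,u_X\dd p.
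\]

We show that both terms in \eqref{force} have a good sign. On $[-2r,2r]$, the matrix
\[
\partial_X\bA_0=\frac{\lambda'}2\begin{pmatrix}U^{-1}&0\\0&3U\end{pmatrix}
\]
is uniformly positive definite. So is $\partial_X\bA$, if $\tau_0$ is small.

On the support of $w'$ we have $u=cV_0+v$. Multiplying the first identity of \eqref{V0} by $\partial_pV_0$ and integrating in $p$, we get $q_0(V_0,V_0)=-V_0|_1+O(\mu)$. With $m(X)=|\nm v(X,\cdot)|_{L^2(0,1)}$, it follows that
\[
\Sigma=\frac{c^2}2\,\frac{G-1}G+O\big(\tau c^2+|c|\,m+m^2\big)\qquad\text{on }\operatorname{supp}w'.
\]
Recall that $G<1$. For $X<0$ we have $w'\ge0$ and $G<0$, while for $X>0$ we have $w'\le0$ and $G>0$. Hence
\[
\int_\R w'\,\frac{G-1}{G}>0,
\]
and this number is independent of $\mu$. We use \eqref{outer} to bound the terms containing $m$, and obtain from \eqref{force} that
\[
c^2+\iint_{|X|\le r}|\nm u|^2\lesssim\cE+|c|\,\cE^{1/2}.
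\]
The left-hand side is therefore $O(\cE)$. Adding \eqref{outer}, and recalling that $u=v+cV$, we conclude that $\cN^2\lesssim\cE$.
\end{proof}

\subsection{Inversion of the linearized operator}

\begin{prop}\label{prop inverse}
Let $k\ge3$ and $N\ge1$, and let $\cL=\mathrm{d}\cF(u^a,B^a)$. If $\mu$ is small enough, then for every $\bF\in\cY^k$ there is a unique $(u,c)\in\cX^{k+1}\times\R$ with $\cL(u,c)\equiv\bF$. It satisfies
\begin{equation}\label{inverse}
\|u\|_{k+1}+|c|\lesssim\mu^{-(k+1)/2}\|\bF\|_k.
\end{equation}
\end{prop}

\begin{proof}
Let $\bA$ and $\bJ$ be the coefficients of $\cL$ in \eqref{dF}. The left-hand side of \eqref{close} is $O(\sqrt\mu)$. Any solution satisfies \eqref{model} with right-hand side $\bF-c(\bJ-\chi_0\be_2)$. By Proposition \ref{prop apriori},
\[
|c|+\|\rho\nm u\|\lesssim|\bF|_*+\sqrt\mu\,|c|,
\]
and the last term can be absorbed. Lemma \ref{lem reg}, applied with the source $\bF-c\bJ$, then gives \eqref{inverse}. In particular, the solution is unique.

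To prove existence, we write the equation in the strong form
\[
Pu+c\,(\nm\cdot\bJ,\ J_2|_1)=(\nm\cdot\bF,\ F_2|_1),
\]
where $P$ is the operator \eqref{P}. Its coefficients are smooth, and for $\pm X\ge R+1$ they are those of the uniform flows $H_\pm(B^a)$. By Lemma \ref{lem index}, the operator $P_1$ is Fredholm of index $-1$. The additional scalar unknown $c$ raises the index to $0$. The resulting operator is injective, and hence it is onto.
\end{proof}

\section{Construction of hydraulic falls}\label{sec proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
We proceed in three steps.

\medskip\noindent
\underline{Step 1.} \textit{Uniqueness.}
Let $(u,B)$ and $(\tilde u,\tilde B)$ be two solutions in the ball of radius $r_0\le r_1$, and put $\dot u=u-\tilde u$ and $c=B-\tilde B$. Integrating \eqref{dF} along the segment that joins them, we get
\[
\bar\bA\nm\dot u-\dot u|_1\be_2+c\,\bar\bJ\equiv0,
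\]
where $\bar\bA$ and $\bar\bJ$ are the averages of $\bA$ and $\bJ$ on the segment. The matrix $\bar\bA$ is symmetric, and the averages satisfy \eqref{close} with right-hand side $\sqrt\mu+r_0$. For small $\mu$ and $r_0$, Proposition \ref{prop apriori} gives
\[
|c|+\|\rho\nm\dot u\|\le C(\sqrt\mu+r_0)|c|.
\]
We fix $r_0$ and $\mu_0$ so that $C(\sqrt{\mu_0}+r_0)<1$. Then $c=0$ and $\dot u=0$.

\medskip\noindent
\underline{Step 2.} \textit{Existence.}
Let $k\ge3$ and $N\ge k+1$. We seek $(u,B)=(u^a,B^a)+Z$ with $Z\in\cX^{k+1}\times\R$, and denote the norm of this space by $|Z|$. Set
\[
\mathbf Q(Z)=\cF\big((u^a,B^a)+Z\big)-\cF(u^a,B^a)-\cL Z.
\]
By Lemma \ref{lem F}, for small $Z$ and $\tilde Z$ we have
\[
\mathbf Q(0)=0,\qquad \|\mathbf Q(Z)-\mathbf Q(\tilde Z)\|_k\lesssim(|Z|+|\tilde Z|)\,|Z-\tilde Z|.
\]
Recall that $\cF(u^a,B^a)\equiv\cT[H^a,B^a]\be_2$. The equation $\cF(u,B)\equiv0$ is thus equivalent to
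\[
Z=\Phi(Z):=-\cL^{-1}\big(\cT[H^a,B^a]\be_2+\mathbf Q(Z)\big),
\]
where $\cL^{-1}$ is the solution operator of Proposition \ref{prop inverse}. On the ball $|Z|\le\mu^{(k+2)/2}$, the map $\Phi$ has Lipschitz constant $O(\sqrt\mu)$ by \eqref{inverse}. By \eqref{residual},
\[
|\Phi(0)|\lesssim\mu^{N+1-(k+1)/2}\le\mu^{(k+3)/2}.
\]
For small $\mu$, the map $\Phi$ is therefore a contraction of this ball, and its fixed point satisfies
\begin{equation}\label{error}
\|u-u^a\|_{k+1}+|B-B^a|\lesssim\mu^{N+1-(k+1)/2}.
\end{equation}

In particular $\|u\|_4+|B-B_0|=O(\mu)$. Taking $k=3$ and $N=4$, and reducing $\mu_0$, we obtain the solution of the theorem. The function $H$ is of class $C^{2,\alpha}$ up to the boundary for $\alpha<1$, and $H_p$ is bounded below. The interior equation in \eqref{height} is elliptic and the condition at $p=1$ is oblique, so $H$ is smooth by Schauder theory \cite{ADN}. Since $\rho u\in H^4(S)$, the difference $H-H_\pm(B)$ and its first two derivatives are $O(e^{-|X|})$ as $X\to\pm\infty$. Hence $(H,B)$ is a hydraulic fall.

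\medskip\noindent
\underline{Step 3.} \textit{The expansion.}
By Step 1, the solutions obtained from any two choices of $(k,N)$ coincide when $\mu$ is small. We have
\[
H-H^a=\cH(B)-\cH(B^a)+u-u^a.
\]
To prove \eqref{expansion} for given $(k,N)$, we apply Step 2 with the indices $k'=k+3$ and $N'=N+k'+1$. We then use \eqref{error}, the Sobolev embedding and \eqref{residual}, and discard the terms $\mu^jH_j$ and $\mu^jB_j$ with $N<j\le N'$.
\end{proof}

\subsection{Hydraulic control and the weir formula}

\begin{proof}[Proof of Corollary \ref{cor control}]
It is enough to show that every subsequence has a further subsequence along which the conclusion eventually holds. The bounds on $\partial_pH^n$ keep the parameters of the flows $H^n_\pm$ in a compact subset of $(\lambda_*,\infty)$. After extraction, these parameters converge, and $B^n\to B$. By Rellich's theorem and the stronger weight, we may also assume that $H^n-\chi_+H^n_+-\chi_-H^n_-$ converges for the norm $\|\cdot\|_4$. In particular $H^n\to H$ in $W^{2,\infty}(S)$.

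Passing to the limit in $\cT[H^n,B^n]=0$, we see that $H(X,\cdot)$ is a uniform flow for each $X$. Its parameter $\ell(X)=2(B-H(X,1))$ is continuous, and
\[
\cB(\ell(X))+b(X)=B,\qquad \ell(-\infty)\le\lambda_c\le\ell(+\infty).
\]
At $X=0$ this gives $B\ge B_c+b(0)=B_0$. By \eqref{crest}, it follows that $\ell(X)\neq\lambda_c$ for $X\ne0$, including $X=\pm\infty$. Hence $\ell<\lambda_c$ for $X<0$ and $\ell>\lambda_c$ for $X>0$, and so $\ell(0)=\lambda_c$. We conclude that $B=B_0$ and $H=H_0$.

Thus $H^n_\pm=H_\pm(B^n)$ for large $n$, and $\|H^n-\cH(B^n)\|_4+|B^n-B_0|\to0$. The uniqueness in Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor weir}]
For $\Gamma=0$ we have $H_0=b+hp$ and $U=1/h$, where $h$ solves \eqref{hydraulic} with $B=B_0$. From \eqref{T}, the first source term in \eqref{recursion} is
\[
f_1=\frac{(b'+h'p)^2}{2h^2}+\int_p^1\partial_X\Big(\frac{b'+h'p'}h\Big)\dd p'.
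\]
At $X=0$ we have $h=1$ and $b'=0$. Formula \eqref{Bj} gives, with all derivatives taken at $0$,
\[
B_1=\int_0^1\Big(\frac{h'^2p^2}2+p\,\big(b''+(h''-h'^2)p\big)\Big)\dd p=\frac{b''}2+\frac{h''}3-\frac{h'^2}6.
\]
Expanding \eqref{hydraulic} at the crest, we find
\[
\frac32(h-1)^2-2(h-1)^3=\frac\kappa2X^2-\frac{b'''(0)}6X^3+O(X^4).
\]
Since $h$ decreases there, this yields
\[
h'(0)=-\sqrt{\frac\kappa3},\qquad h''(0)=\frac{4\kappa}9+\frac{b'''(0)}{3\sqrt{3\kappa}},\qquad B_1=-\frac{11}{27}\kappa+\frac{b'''(0)}{9\sqrt{3\kappa}}.
\]
The first formula now follows from \eqref{expansion}. If $b'''(0)=0$, then
\[
E=\frac32d_c\Big(1-\frac{22}{81}\mu\kappa+O(\mu^2)\Big),\qquad KE=\frac32\mu\kappa+O(\mu^2).
\]
We obtain the second formula by substituting these in $Q=g^{1/2}d_c^{3/2}$.
\end{proof}

\appendix
\section{}

In this appendix, $k\ge3$ and $\bA=(\nabla^2\Lambda)(\nm H^a)$ is the matrix of Proposition \ref{prop inverse}. It is symmetric and uniformly positive definite. All its derivatives are bounded uniformly in $\mu$, for small $\mu$. For functions vanishing at $p=0$, we set
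\begin{equation}\label{P}
Pu=\big(\nm\cdot(\bA\nm u),\ (\bA\nm u)_2|_1-u|_1\big).
\end{equation}

\subsection{The index of the linearized problem}

For $\gamma=\pm1$, let $P_\gamma$ be the operator $P$ acting from $\{u\in\rho^{-\gamma}H^{k+1}(S):u(\cdot,0)=0\}$ to $\rho^{-\gamma}\big(H^{k-1}(S)\times H^{k-1/2}(\R)\big)$. A number $\xi\in\mathbb C$ is \emph{characteristic} at $\pm\infty$ if the homogeneous problem with the coefficients of that end has a nonzero solution $e^{i\xi X}y(p)$.

We use the following classical facts about regular elliptic boundary value problems whose coefficients are independent of $X$ on each end; see \cite[Chapters 3--5]{NP} and \cite{LM}. Suppose that no characteristic value satisfies $|\operatorname{Im}\xi|=1$. Then:
\begin{itemize}
\item The operators $P_1$ and $P_{-1}$ are Fredholm.
\item The difference $\operatorname{ind}P_{-1}-\operatorname{ind}P_1$ is the number of characteristic values of the two ends in $|\operatorname{Im}\xi|<1$, counted with algebraic multiplicity.
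\item If the problem is formally self-adjoint, as it is here, the cokernel of $P_\gamma$ has the same dimension as the kernel of $P_{-\gamma}$. Hence $\operatorname{ind}P_{-1}=-\operatorname{ind}P_1$.
\end{itemize}

\begin{lemma}\label{lem index}
For small $\mu$, the operator $P_1$ is Fredholm of index $-1$.
\end{lemma}

\begin{proof}
Consider one end, and let $U$ and $G$ refer to the uniform flow $H_\pm(B^a)$. A number $\xi$ is characteristic exactly when $\nu=-\mu\xi^2$ is an eigenvalue of the Sturm--Liouville problem
\[
-(U^3y')'=\nu Uy,\qquad y(0)=0,\qquad U(1)^3y'(1)=y(1).
\]
The eigenvalues are real and simple, and $0$ is not one of them because $G\ne0$. The associated form $\int_0^1U^3y'^2-y(1)^2$ is positive on the hyperplane $y(1)=0$, so there is at most one negative eigenvalue. The supremum of $y(1)^2/\int_0^1U^3y'^2$ is $1-G$. Hence there is one negative eigenvalue if $G<0$, and none if $G>0$.

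Since $B^a\to B_0$, the positive eigenvalues are bounded below uniformly in $\mu$. They give characteristic values with $|\operatorname{Im}\xi|\gtrsim\mu^{-1/2}$. The negative eigenvalue at $-\infty$ gives two real, nonzero characteristic values, each of algebraic multiplicity one. For small $\mu$ these two are the only characteristic values in $|\operatorname{Im}\xi|\le1$. Thus $-2\operatorname{ind}P_1=2$.
\end{proof}

\subsection{Classical estimates}

\begin{lemma}\label{lem reg}
If $u\in\cX^{k+1}$ and $\bF\in\cY^k$ satisfy $\bA\nm u-u|_1\be_2\equiv\bF$, then
\[
\|u\|_{k+1}\lesssim\mu^{-(k+1)/2}\big(\|\rho\nm u\|+\|\bF\|_k\big).
\]
\end{lemma}

\begin{proof}
In the variable $x=X/\sqrt\mu$, the equation $Pu=(\nm\cdot\bF,F_2|_1)$ is uniformly elliptic. It has a Dirichlet condition at $p=0$, a Robin condition at $p=1$, and uniformly smooth coefficients. By the local estimates of \cite{ADN}, the $H^{k+1}$ norm of $u$ on $(n,n+1)\times(0,1)$ is bounded by the $L^2$ norm of $u$ and the $H^k$ norm of $\bF$ on $(n-1,n+2)\times(0,1)$, uniformly in $n\in\mathbb Z$ and $\mu$. The weight $\rho$ varies by a bounded factor on each of these rectangles. Multiplying by the weight, summing the squares over $n$ and using \eqref{Poincare}, we get
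\[
\sum_{i+j\le k+1}\big\|\rho\,(\sqrt\mu\,\partial_X)^i\partial_p^ju\big\|\lesssim\|\rho\nm u\|+\|\bF\|_k.
\]
The lemma follows, since every derivative of $\rho$ is bounded by $\rho$.
\end{proof}

\end{document}
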